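\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\cn}{\operatorname{Bir}(\P^2_k)}
\newcommand{\step}[2]{\par\medskip\noindent(#1) \textit{#2.} }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}.--\ \itshape}{\par\medskip}

\title{Cremona transformations of odd prime order\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the conjugacy classes of elements of odd prime order $p$ in the plane Cremona group over any field, perfect or not, including fields of characteristic $p$. For $p\ge5$ the list is entirely explicit. For $p=3$ it is explicit except on Del Pezzo surfaces of degree at most $3$, where conjugacy reduces to isomorphism.

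\medskip\noindent\textbf{R\'esum\'e.}
Nous classons \`a conjugaison pr\`es les \'el\'ements d'ordre premier impair $p$ du groupe de Cremona du plan sur un corps quelconque. La liste est enti\`erement explicite pour $p\ge5$. Pour $p=3$ elle l'est en dehors des surfaces de Del Pezzo de degr\'e au plus $3$, o\`u la conjugaison se ram\`ene \`a l'isomorphie.
\end{abstract}

\section{The result}

For a field $k$, we denote by $\cn$ the \emph{plane Cremona group} $\operatorname{Aut}_k k(x,y)$. An automorphism of a $k$-rational surface determines a conjugacy class in this group, and all classes of finite order are obtained in this way. We are concerned with those of prime order $p$.

Over $\C$ they are known. Bayle and Beauville \cite{BB} treated $p=2$. De Fernex \cite{dF} treated $p\ge3$, up to one class of order $5$ which Beauville and Blanc \cite{BBl} proved to be linear. For $p$ odd the answer consists of the linear class, two families of order $3$ and one family of order $5$.

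For a perfect field of characteristic $\ne p$, Dolgachev and Iskovskikh \cite{DI}, building on work of Serre, showed that elements of order $p\ge7$ exist exactly when they exist in some $2$-dimensional torus. They also proved that the elements of order $7$ over $\Q$ are all conjugate. Over the real numbers, subgroups of odd order are studied in \cite{Y} and involutions in \cite{CMYZ}.

We extend the theorem of \cite{BBl}, and the classification it completes, to all fields and all odd primes. Let $\zeta\in\bar k$ be a root of $1+X+\dots+X^{p-1}$, so that $\zeta=1$ if $\cha k=p$. Put
$$k'=k(\zeta),\qquad t=[k':k].$$
We write $N$ for the norm of a finite $k$-algebra. A \emph{Del Pezzo surface} is a regular projective surface with ample anticanonical class. It need not be smooth if $k$ is imperfect.

\begin{stat}{Theorem}
Let $k$ be any field and $p$ an odd prime. The conjugacy classes of order $p$ in $\cn$ are those of the following transformations. Transformations of different types are not conjugate.
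\begin{itemize}
\item[\rm(I)] $(t\le2)$ The elements of order $p$ of $GL_2(k)$. They form one class.

\item[\rm(II)] $(t=3,4,6)$ The translations of order $p$ of the $2$-dimensional torus $T$, split by $k'$, on whose characters a generator of $\operatorname{Gal}(k'/k)$ acts with order $t$. Two of them are conjugate if and only if they differ by an automorphism of $T$. This gives $(p-1)/4$ classes if $t=4$, and $(p-1)/6$ otherwise.

\item[\rm(III)] $(t=2)$ The rotations $(u,v)\mapsto(\eta u,v)$ of the quadrics
$$Q_L:\ N(u)=N(v)\quad\hbox{in }\ \P(k'\oplus L).$$
Here $\eta$ is a primitive $p$-th root of unity, and $L\not\cong k'$ is a quadratic field extension of $k$, separable or not. The data $(L,\eta)$ and $(L',\eta')$ give the same class if and only if $L(\zeta)\cong L'(\zeta)$ over $k$ and $\eta'=\eta^{\pm1}$.

\item[\rm(IV)] $(p=3)$ The permutations $(u,v,w)\mapsto(v,w,u)$ of the surfaces $uvw=a$ in $U^3$. Here $U$ is the norm one torus of an \'etale quadratic $k$-algebra $L$, and $a\in U(k)$ is not a cube in $U(k)$. The data $(L,a)$ and $(L',a')$ give the same class if and only if some isomorphism $L\to L'$ takes $a$ to $a'$ modulo cubes.

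\item[\rm(V)] $(p=3)$ The automorphisms $\sigma$ of order $3$ of the $k$-rational Del Pezzo surfaces $S$ of degree $\le3$ with $\Pic(S)^\sigma\cong\Z$. Two of them are conjugate if and only if the pairs $(S,\sigma)$ are isomorphic.

\item[\rm(VI)] $(p=5,\ t=1)$ If $\cha k\ne5$, put $\alpha=\zeta+\zeta^{-1}$. The transformations are $z\mapsto\eta z$, with $\eta$ a primitive $5$-th root of unity, on the surfaces
$$y^2+(1-b)xy-by-x^3+bx^2+(b+\alpha^5)z^5=0,\qquad b\in k,\quad b(b^2-11b-1)\ne0.$$
Let $C_b$ be the elliptic curve $z=0$. The data $(b,\eta)$ and $(b',\eta')$ give the same class if and only if $\eta=\eta'$ and one of the following holds: $b=b'$; or $C_b\cong C_{b'}$ and all the $5$-torsion points of this curve are $k$-rational.

If $\cha k=5$, the transformations are $z\mapsto z+1$ on the surfaces
$$y^2=x^3+3(1+s^4)x+1+2s(z^5-z),\qquad s\in k^*.$$
Here $s$ and $s'$ give the same class if and only if there exist $\lambda\in k^*$ and $\tau\in k$ with
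$$s'=\lambda^6s,\qquad 1+s'^4=\lambda^4(1+s^4),\qquad 1/s'-1/s=\tau^5-\tau.$$
\end{itemize}
\end{stat}

For $k=\C$ and $p=5$ only (I) and (VI) remain, and we recover the theorem of \cite{BBl}. We do not give parameters for the pairs of type (V), and we do not treat involutions.

The tori of type (II) appear in \cite{DI}. Over an algebraically closed field, the surfaces of type (VI) are those of \cite{dF} and, in characteristic $5$, of \cite{DM}. Our proof uses Iskovskikh's links \cite{I}, which were extended to regular surfaces without group action in \cite{BFSZ}. We include a proof of the equivariant version that we need. The projection from the tangent plane at a fixed point, which is the idea of \cite{BBl}, is one of these links.

\begin{stat}{Corollary}
{\rm a)} If $X^2+X-1$ has no root in $k$, every element of order $5$ of $\cn$ is conjugate to $(x,y)\mapsto(y,(y+1)/x)$.

{\rm b)} Assume that $p\ge5$ and that $k^*$ has an element of order $p$. Then an element of order $p$ of $\cn$ is conjugate to a linear automorphism unless it fixes a curve of genus $1$.
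\end{stat}

The root of unity is needed in b). Over $\Q(\sqrt5)$, type (III) gives infinitely many classes of order $5$ which contain no automorphism of $\P^2$, although they act on a quadric with only four geometric fixed points.

\section{The proof}

We start with the linear class. An element of order $p$ of $PGL_2(F)$, for any field $F$, is a square. It therefore lifts to an element of order $p$ of $SL_2(F)$, and the trace of this lift determines its conjugacy class.

\begin{stat}{Proposition 1}
The automorphisms of order $p$ of the ruled surfaces $\F_n$ which preserve the ruling are all conjugate in $\cn$. They exist only if $t\le2$.
\end{stat}

\noindent\textit{Proof} : Let $\sigma$ be such an automorphism and $k(s)$ the function field of the base. If $\sigma$ acts non-trivially on $k(s)$, the generic fibre descends to a conic over $k(s)^\sigma$. This conic splits over an extension of odd degree, so it is $\P^1$. Hence $\sigma$ is conjugate to $(g,1)$ acting on $\P^1\times\P^1$, where $g$ is its action on the base.

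If $\sigma$ acts trivially on $k(s)$, it lifts to $SL_2(k(s))$ with constant trace. It is then again conjugate to some $(g,1)$. In both cases the existence of $g$ forces $t\le2$. Finally, by the first case, $(g,g')$ is conjugate both to $(g,1)$ and to $(g',1)$.\qed

\medskip
Blowing up, we see that this class contains every automorphism of order $p$ of $\P^2$ with a fixed $k$-point. It is the class (I).

\step{2.1}{Pairs and links}
A \emph{pair} is a regular projective $k$-rational surface $S$ with an automorphism $\sigma$ such that $\sigma^p=1$. We allow $\sigma=1$. Degrees and intersection numbers are taken over $k$. We put $\bar S=S\otimes\bar k$ and $\rho(S)=\operatorname{rk}\Pic S$, and we call $d=K_S^2$ the degree of $S$. We have $\chi(\mathcal O_S)=1$, and $S(k)\ne\emptyset$ by the Lang--Nishimura lemma.

By resolution \cite{L} and the minimal model program \cite{T1}, applied to the invariant part of the cone of curves, every element of order $p$ comes from a \emph{minimal} pair. There are two kinds of minimal pairs.
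\begin{itemize}
\item \emph{Del Pezzo pairs}: $\Pic(S)^\sigma=\Z H$, with $H$ and $-K_S$ ample. We put $\delta=H^2$.
\item \emph{Conic bundles} over $\P^1$, with $\Pic(S)^\sigma$ of rank $2$. Since $\sigma$ has odd order, it cannot exchange the two components of a fibre. Thus the fibres are integral and $\rho(S)=2$.
\end{itemize}
We denote by $f$ the class of a fibre of a conic bundle, and put $f=0$ on a Del Pezzo pair.

We shall use three known facts on geometrically integral surfaces.
\begin{itemize}
\item A Del Pezzo surface has degree $\le9$ \cite{T2}.
\item A Gorenstein surface with $-K$ ample, $\chi(\mathcal O)=1$ and $K^2=2$ (resp.\ $1$) is a quartic in $\P(1,1,1,2)$ (resp.\ a sextic in $\P(1,1,2,3)$). It is a double cover of $\P^2$ (resp.\ $\P(1,1,2)$) \cite{HW,R}.
\item An ample line bundle $H$ with $h^0(H)\ge H^2+2$ is very ample, and equality holds \cite{F}.
\end{itemize}
Since $H^2+K_SH$ is even, the first fact shows that $(d,\delta)$ is $(9,1)$, $(8,2)$, or $(d,d)$ with $d\le9$. By Riemann--Roch and the third fact, $S$ is $\P^2$ in the first case and a quadric in the second.

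Let $W\to S$ be the blow-up of an orbit of closed points on a minimal pair, with exceptional divisor $E$. Over the base of $S$ (a point or $\P^1$), the invariant cone of curves of $W$ has two rays, one of which is spanned by $E$. If the other one is $K_W$-negative, its contraction gives a new minimal pair. This operation is a \emph{link}, and the orbit is its \emph{centre}. The contraction of the second ray of a conic bundle, when this ray is $K_S$-negative, is also called a link.

\begin{stat}{Proposition 2}
An equivariant birational map between minimal pairs is a composition of links and isomorphisms. Each link is one of the following.
\begin{itemize}
\item[\rm(a)] A link $S\leftarrow W\to S'$ between Del Pezzo pairs, where $W$ is a Del Pezzo surface of degree $n$. Either $(d,\delta)=(d',\delta')$ and $n\mid2d$, or, up to order, $(d,d';n)$ is one of
$$(9,8;7),\quad(9,5;4),\quad(8,6;5),\quad(8,5;3).$$
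If $n\le2$, the two pairs are isomorphic.
\item[\rm(b)] The blow-up of a Del Pezzo pair of degree $d$ into a conic bundle of degree $n$, or its inverse, with $(d;n)=(9;8)$, $(9;5)$, $(8;6)$ or $(4;3)$.
\item[\rm(c)] An elementary transformation of a conic bundle in an orbit of smooth fibres.
\item[\rm(d)] The exchange of two conic fibrations of the same surface.
\end{itemize}
In the two lists, the Del Pezzo pairs of degree $9$ and $8$ have $\delta=1$ and $\delta=2$. On a Del Pezzo pair of degree $5$ (resp.\ $6$), every fixed $k$-point is the centre of a link to $\P^2$ (resp.\ to a quadric).
\end{stat}

\noindent\textit{Proof} : We follow the classical Noether--Fano method. Let $\varphi:S\dashrightarrow S'$ be the map. Choose a very ample complete linear system $\M'$ on $S'$ of class $-\mu'K_{S'}+\nu'f'$, with $\nu'>0$. Its transform $\M$ on $S$ has class $-\mu K_S+\nu f$, where $6\mu$ is a positive integer. We take $\nu=0$ if $f=0$.

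Suppose that $\M$ has multiplicity $m>\mu$ along some orbit. On the blow-up $W$ its transform $-\mu K_W-(m-\mu)E+\nu f$ is nef, and $E$ is positive on the second ray. So this ray is $K_W$-negative and the orbit is a centre. The link decreases $\mu$ if $S$ is a Del Pezzo pair. Otherwise it preserves $\mu$ and decreases the positive integer $\M^2$. If there is no such orbit and $\nu<0$, the second ray of $S$ is $K_S$-negative, and the corresponding link decreases $\mu$.

After finitely many links, all multiplicities are therefore $\le\mu$, and $\nu\ge0$. On a common resolution $g:Y\to S$, $g':Y\to S'$ we then have
$$K_Y+\tfrac1\mu\M_Y\ \equiv\ \tfrac\nu\mu\, g^*f+D\ \equiv\ g'^*\bigl(K_{S'}+\tfrac1\mu\M'\bigr)+D'.$$
Here $D$ is effective and $g$-exceptional, and $D'$ is effective with support the whole exceptional locus of $g'$. This class is effective and not big, which forces $\mu=\mu'$. Both expressions are then Zariski decompositions, so $D=D'$ and $\nu g^*f\equiv\nu'g'^*f'$. Hence $\varphi^{-1}$ is a morphism, and comparing invariant Picard numbers shows that it is an isomorphism.

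In case (a), the discriminant of $\Pic(W)^\sigma$ gives
$$\delta(d-n)=\delta'(d'-n),\qquad 1\le n<\min(d,d').$$
The solutions with $(d,\delta)\ne(d',\delta')$ are the four listed. If $(d,\delta)=(d',\delta')$, the two exceptional divisors have the same square and the same degree, so
\begin{equation}\label{sum}
E+E'=-\frac{2(d-n)}{n}\,K_W .
\end{equation}
Since $K_W$ is primitive, $n$ divides $2d$. If $n\le2$, the double cover recalled above is separable, because $\rho(W)>1$. Its involution commutes with $\sigma$ and acts as $-1$ on $K_W^\perp$, so it exchanges the two contractions.

In case (b), the classes $K_W$ and $f$ span a lattice of discriminant $4$. Hence $\delta(d-n)$ is $1$ or $4$, which gives the list. In case (c), the strict transform of a fibre through the centre must be $K_W$-negative. So this fibre contains a single point of the centre, regular on the fibre and rational over its field of definition. An integral conic with such a point is smooth.

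Finally, let $x$ be a fixed $k$-point on a Del Pezzo pair of degree $5$ or $6$. The anticanonical curves singular at $x$ form an invariant linear system of dimension $\ge d-3$. It has no fixed part, since $\Pic(S)^\sigma=\Z K_S$. The argument above, with $m\ge2$ and $\mu=1$, shows that $x$ is a centre, and (a) gives the target.\qed

\medskip
In particular, the condition $d\ge5$ on a minimal pair is invariant under conjugation. A Del Pezzo pair of degree $\le3$ is, up to isomorphism, the only minimal pair in its class.

\medskip\noindent\textit{Proof of the theorem} :

\step{2.2}{The minimal pairs}
Apply Proposition 2 with $\sigma=1$, starting from $\P^2$. A surface $S_0$ which is minimal for $\sigma=1$ is then of one of two kinds. Either it has $\rho=1$ and $(d,\delta)=(9,1)$, $(8,2)$, $(6,6)$ or $(5,5)$, or it is a conic bundle of degree $8$, $6$ or $5$.

Let $(S,\sigma)$ be a conic bundle. Since $\rho(S)=2$, we have $d\ge5$. If $\Pic S\ne\Z K_S+\Z f$, there is a divisor of degree $1$ on the fibres. Then $S=\F_n$ and Proposition 1 applies.

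Otherwise we claim that the second ray is $K_S$-negative. By Riemann--Roch, $-K_S-f$ is effective. If the claim fails, the ray is spanned by a horizontal component $C$ of this divisor, so $C\sim-K_S-mf$. Then $m=\chi(\mathcal O_C)\le h^0(\mathcal O_C)\le Cf=2$, whence $-K_SC=d-2m>0$, a contradiction. The ray cannot define a second fibration, since a fibre class $-aK_S-mf$ would give $ad=4$. Thus $S$ has degree $5$ or $6$, and it contracts equivariantly onto $\P^2$ or a quadric. We are left with Del Pezzo pairs.

\begin{stat}{Lemma}
A Del Pezzo pair with $\rho(S)>1$ is in one of the following cases:
\begin{itemize}
\item $p=3$ and $d\le3$;
\item $p=3$, $d=6$, and $S$ is $\P^1\times\P^1$ blown up at a point of degree $2$;
\item $p=5$, $d=5$, and $S$ is smooth;
\item $p=5$, $d=1$, and $S$ contains a line defined over $k$. Either $\rho(S)=9$, or $\rho(S)=5$ and $S$ is a blow-up at a point of degree $5$. If $\cha k\ne5$, then $S$ is smooth.
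\end{itemize}
\end{stat}

\noindent\textit{Proof} : Since $\sigma$ has no invariants in $K_S^\perp\subset\Pic S$, we have $\rho(S)\equiv1$ mod $(p-1)$. The surface $S$ is obtained from some $S_0$ by blowing up distinct closed points, so $\rho(S)\le10-d$. In particular $d\le7$ and $\Pic(S)^\sigma=\Z K_S$. Summing the translates of a divisor $D$ shows that $d$ divides $p\,K_SD$.

Applied to the exceptional curves, this excludes $d=7$, and it gives the stated description for $d=6$ and $d=5$. For $d=4$ only one point, of degree $4$, can be blown up. Then $S_0$ is a conic bundle, and $D=f$ gives a contradiction.

Let $d\le3$ and $p\ge5$. If $\rho(S)>p$, then $p=5$, $\rho(S)=9$, and all the points are rational. Suppose that $\rho(S)=p$. On $K_S^\perp$ the operator $\sigma-\sigma^{-1}$ has determinant $p$, and the form $x\cdot(\sigma-\sigma^{-1})y$ is alternating. So the discriminant of $K_S^\perp$ is $p$ times a square, and $p$ divides the discriminant of $\Pic S$. The latter is the product of the discriminant of $\Pic S_0$ and of the degrees of the points. This leaves only $p=5$, $d=1$, and the following choices for $S_0$ and the degrees:
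$$\P^2\hbox{ with }(5,1,1,1),\qquad \F_n\hbox{ with }(5,1,1),\qquad\hbox{a quintic with }(1,1,1,1).$$
By Proposition 2, the quintic blown up at a rational point is $\P^2$ blown up at a point of degree $5$. Such a point is separable if $\cha k\ne5$.\qed

\step{2.3}{Del Pezzo pairs of degree $\ge5$ are of types {\rm(I)} to {\rm(IV)}}
From now on $\sigma$ has order $p$. A fixed $k$-point leads to $\P^2$, by Proposition 2 and, on a quadric, by projection. So for $d\le8$ we may assume that there is none.

\smallskip
\emph{The plane.} Let $A$ be a matrix for $\sigma$. If $A$ has an eigenvalue in $k$, we get type (I). Otherwise $k[A]$ is a cubic field. Write $A^p=a\in k^*$, so that $a^3=(\det A)^p$. If $p\ge5$, we can scale $A$ so that $a=1$. Then $k[A]\cong k'$ and $\sigma$ is a translation of the torus $k'^*/k^*$. This is type (II) with $t=3$. If $p=3$, then $a$ is not a cube and $\sigma$ is $(x_0:x_1:x_2)\mapsto(x_1:x_2:ax_0)$ in a suitable basis. The functions $x_1/x_0$, $x_2/x_1$, $ax_0/x_2$ identify it with type (IV) for $L=k\times k$.

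\smallskip
\emph{Smooth quadrics.} Here $S$ is the Weil restriction of $\P^1_F$ for a separable quadratic field $F$, and $\sigma\in PGL_2(F)$. Since there is no fixed point, $[F(\zeta):F]=2$. If $t=4$, then $F\subset k'$ and $\sigma$ is a translation of the torus $k'^*/F^*$, so we get type (II).

Otherwise $t=2$. Let $L$ be the third quadratic subfield of $Fk'$. The quadric $Q_L$ has a rational point and its rulings are defined over $F$, so it is isomorphic to $S$. The rotation acts on its rulings with multiplier $\eta^{\pm1}$. For a suitable $\eta$ it is thus conjugate to $\sigma$ in $PGL_2(F)$, and we get type (III).

\smallskip
\emph{Non-smooth quadrics.} Then $\cha k=2$. The polar form of the equation $q$ has a radical $V_0$ of dimension $2$, on which $q$ is additive and injective. Lift $\sigma$ to an isometry of order $p$. It is the identity on $V_0$, and a rotation of a complementary plane $V_1$. This plane is anisotropic, as there is no fixed $k$-point. Hence $t=2$, and $q|_{V_1}$ is a multiple of the norm of $k'$. Choose a $k$-point $v_0+v_1$ of $S$ and divide $q$ by $q(v_1)$. This puts $S$ in the form $Q_L$ with $L$ inseparable, which is type (III).

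\smallskip
\emph{Quintics.} Suppose first that $S$ is smooth. Then $\sigma$ and the Galois group commute, and together they act transitively on the five pencils of conics. This forces $p=5$. Over $\bar k$, $\sigma$ is conjugate in $\operatorname{Aut}\bar S=\mathfrak S_5$ to $(x,y)\mapsto(y,(y+1)/x)$. It has no fixed point on a line, since five lines would pass through such a point (compare \cite{BBl}). Its fixed scheme is $x=y$, $x^2=x+1$, of length $2$. As it has no $k$-point, it consists of two distinct conjugate points. No conic contains both of them, since a conic meets its translate only once. So they form the centre of a link to a quadric; over $\C$ this link is used in \cite{W}.

Suppose now that $S$ is not smooth. Then $\cha k=5$ and $\Pic S=\Z K_S$, and $S$ is linked to $\P^2$ by an inseparable centre of degree $5$. Thus $\bar S$ has one singular point, of type $A_4$, and one line $\ell$. It is an intersection of quadrics in $\P^5$. We show that this case does not occur.

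If $p\ne5$, then $\sigma$ fixes a point of $\ell$ which is smooth on $\bar S$. The fixed scheme is smooth there, so there is a fixed point over the separable closure of $k$. Over that field, the link at this point makes $\sigma$ a diagonal automorphism of $\P^2$ fixing an inseparable point of degree $5$. Such a point lies on a line, so it cannot be a centre.

If $p=5$, put $V=H^0(S,-K_S)$. The sections in $(\sigma-1)^2V$ vanish on $\ell$. Since all anticanonical curves of $S$ are integral, this subspace has dimension $\le1$. Therefore $(\sigma-1)^3=0$, and the orbit of a $k$-point consists of five points of a $k$-plane. This plane meets $S$ along a curve of degree $\le2$, which contradicts $\Pic S=\Z K_S$.

\smallskip
\emph{Sextics.} If $\rho(S)=3$, then $S$ is the blow-up of $\P^1\times\P^1$ at a point of degree $2$. If $\rho(S)=1$, then $S$ is linked (forgetting $\sigma$) to a quadric $Q$ by a centre of degree $3$ on $Q$. We distinguish three cases.

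\smallskip
(i) \emph{The point of degree $2$ is inseparable, or $Q$ is not smooth.} Then $\cha k=2$, and the minimal resolution of $\bar S$ is $\P^2$ blown up at three collinear points. Thus $\sigma$ is an affine map of the complement of their line. Its fixed locus there is smooth over $k$, and is geometrically a point or a line. If it is a point, this point is rational. If it is a line, $\sigma$ permutes the three points cyclically, so the line becomes a twisted cubic on $S$. A twisted cubic has rational points. In both cases there is a fixed $k$-point.

\smallskip
(ii) \emph{$\rho(S)=3$ and the point has a separable residue field $L$.} Then $S$ is smooth, and $\sigma$ permutes its three conic fibrations, which are defined over $k$. Let $u$ be one of them. The complement of its two critical values is isomorphic to the norm one torus $U$ of $L$. Put $v=u\circ\sigma$ and $w=v\circ\sigma$. The divisor of $uvw$ on $\bar S$ is invariant and supported on the hexagon of lines, so it is zero. Hence $uvw=a\in U(k)$. If $a$ were a cube there would be a fixed $k$-point, so this is type (IV).

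\smallskip
(iii) \emph{$\rho(S)=1$ and $Q$ is smooth.} Let $L$ be the quadratic field over which $Q$ splits. The lattice $\Pic S_L$ has rank $2$ and discriminant $3$. So $S_L$ is, equivariantly, the blow-up of $\P^2_L$ at a point $\xi$ of degree $3$ not contained in a line. Let $F$ be the residue field of $\xi$. We can identify $\P^2_L$ with $\P(F)$ so that $F^*/L^*$ is the group of automorphisms which preserve $\xi$ and act trivially on $F$. The lines meeting $\xi\otimes\bar k$ in length $2$ are then the components of the curve $N_{F/L}=0$, which has no $L$-point.

Let $p\ge5$. Then $\sigma\in F^*/L^*$. This group has exponent $3$ if $F$ is inseparable, so $F$ is separable and $S$ is smooth. The complement of the hexagon contains $S(k)$. It is therefore a torus $T$, and $\sigma\in T(k)$. The Galois group acts transitively on the hexagon, through a group of order $6$ or $12$. Its faithful representation on the characters of $T$ mod $p$ has the quotient $\mu_p$, so this group is abelian. It is thus cyclic of order $6$, and it acts faithfully on $\mu_p$. This is type (II) with $t=6$.

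Let $p=3$. We first check that $\sigma$ has no fixed $L$-point in $\P(F)$. This is clear if $\sigma\in F^*/L^*$. If not, $S$ is smooth and $\sigma$ rotates the hexagon. Its fixed scheme then has length $3$ and no $k$-point, hence no $L$-point. It follows that the cube of a matrix for $\sigma$ is not a cube in $L^*$. Therefore $\sigma$ preserves no line and no conic defined over $L$.

Let $Z$ be the orbit of a $k$-point of $S$. It is not contained in a line. A line through two of its points is defined over $L$, so it does not meet $\xi$. Moreover $Z$ avoids the curve $N_{F/L}=0$. Thus no line over $\bar k$ meets $Z\cup\xi$ in length $3$. No conic contains $Z\cup\xi$, since such a conic would be unique, hence invariant. So $Z$ is the centre of a link $S\leftarrow W\to S'$, where $S'$ is a sextic. By \eqref{sum}, the image of $E'$ in $\Pic S=\Z K_S$ is $-2K_S$, which is not divisible by $3$. Hence $E'$ is irreducible and $\rho(S')=3$. We are back to (i) or (ii).

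\step{2.4}{Conjugacy in type {\rm(II)}}
The character lattice of $T$ is $\Z[e^{2\pi i/t}]$, so $\operatorname{Aut}T$ has order $4$ if $t=4$, and $6$ otherwise. A generator of $\operatorname{Gal}(k'/k)$ has two distinct eigenvalues on this lattice mod $p$, and one of them is its eigenvalue on $\mu_p$. So $T(k)$ has $p-1$ points of order $p$, and $\operatorname{Aut}T$ acts freely on them. This settles $p=5$.

Let $p\ge7$. Compactify $T$ as in (2.3), by $\P^2$, a quadric or a sextic. The fixed locus is a single closed point of degree $t$. It is a centre only for $t=3$, and the link is then the inversion of $T$. Any other centre has degree divisible by $p$. It must be a centre of degree $7$ on $\P^2$, and the link gives an isomorphic pair. Finally, an isomorphism between two of these pairs preserves $T$, which is the complement of the invariant lines. So it is an automorphism of $T$ followed by a translation. This proves the criterion.

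\step{2.5}{Conjugacy in type {\rm(III)}}
Assume $t=2$, so that $p\ne\cha k$. Call a closed point \emph{fixed} if $\sigma$ preserves it and acts trivially on its residue field. For a pair $S$, let $M(S)\subset\bar k$ be the field generated by $k'$ and by all the embeddings of the residue fields of the isolated fixed points. We claim that \emph{links do not change $M(S)$}.

Along a pointwise fixed curve, the normal eigenvalue is a constant which generates $k'$. Such a curve is therefore not geometrically connected, and cannot be ample. So a Del Pezzo pair has no fixed curve.

Consider the blow-up $W\to S$ of a Del Pezzo pair in a link (a) or (b). Nothing changes unless the centre is a fixed point, say with residue field $\kappa$. If its two eigenvalues are distinct, it is replaced by isolated fixed points whose residue fields lie between $\kappa$ and $\kappa(\zeta)$. If they are equal, then $k'\subset\kappa$ and $E$ is fixed pointwise, so the link is of kind (b). An isolated fixed point of $\P^2$ has degree $\le3$, so the list in (b) gives $[\kappa:k]\le2$, that is $\kappa=k'$. In both cases $M(W)=M(S)$.

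A link (c) modifies only smooth fibres. If $\sigma$ is trivial on the base, they contain no isolated fixed point. If not, the fixed point of the base has residue field $k'$, and so do the isolated fixed points of a fibre $\P^1_{k'}$ above it. A link (d) does not change the surface. This proves the claim.

For type (I) we have $M=k'$. The quadric $Q_L$ has two fixed closed points:
\begin{itemize}
\item the point $\xi_L$ given by $u=0$, with residue field $L$ and eigenvalues $\eta,\eta^{-1}$;
\item the point $\xi'$ given by $v=0$, with residue field $k'$ and a double eigenvalue $\eta^{\pm1}$.
\end{itemize}
Hence $M(Q_L)=L(\zeta)$. This field is thus an invariant, and it separates (III) from (I).

Next we show that $\{\eta,\eta^{-1}\}$ is an invariant. We may assume $p\ge5$. A non-trivial orbit consists of $p$ points of a plane section, so the only centres on $Q_L$ are $\xi_L$ and $\xi'$. Blowing up one of them gives a conic bundle of degree $6$, on which the other is the only isolated fixed point of degree $2$. No smooth fibre contains an isolated fixed point. Indeed, after blowing up $\xi'$ the action on the base is trivial, and after blowing up $\xi_L$ all fixed points lie on the fibre singular at $\xi'$. Links (c) therefore preserve the isolated fixed points and their eigenvalues. The only other link is the contraction onto a quadric. By (2.3) and the invariance of $M$, this quadric is again of type (III), and so it has the same $\{\eta,\eta^{-1}\}$.

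Conversely, conjugating $u$ replaces $\eta$ by $\eta^{-1}$. If $L\not\cong L'$ and $L(\zeta)=L'(\zeta)$, then $k'$, $L$, $L'$ are the quadratic subfields of a biquadratic extension. Let $F$ be the field of invariant functions on the line $\P(k')$. The expression $\tilde u=u^p/N(u)^{(p-1)/2}$ is invariant, homogeneous of degree $1$, and has norm $N(u)$. Choose a non-zero linear form $l$ on $k'$, and put $c=N(\tilde u/l(\tilde u))\in F$. In the invariant coordinate $v/l(\tilde u)$, the generic fibre of $Q_L\dashrightarrow\P(k')$ descends to the conic over $F$ with Brauer class $(L,c)$. Since $(L,c)+(L',c)=(k',c)=0$, the conics for $L$ and $L'$ are isomorphic. This gives the required conjugation.

\step{2.6}{Conjugacy in type {\rm(IV)}}
We use the Amitsur invariant (see \cite{BCDP}). Lift $\sigma$ to a line bundle whose class is invariant. The cube of the lift is a scalar, and these scalars form a subgroup of $k^*/k^{*3}$. It is unchanged by equivariant blow-ups, so it is a conjugacy invariant. The same construction applies over any finite separable extension of $k$.

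The subgroup is trivial when there is a fixed point of degree $\le2$, so it is always trivial for types (I) and (III). Consider type (IV). If $L$ splits, the subgroup is generated by $a$, by the plane model in (2.3). If $L$ is a field, it is trivial, since the sextic model has $\Pic(S)^\sigma=\Z K_S$. Note also that if $a=c^3$ with $c\in L^*$, then $a$ is the cube of $cN(c)\in U(k)$.

Computing the invariant over $k$ and over its separable quadratic extensions therefore determines $L$, and then $a^{\pm1}$ modulo cubes. It also separates (IV) from (I) and (III). Conversely, scaling $u,v,w$ by the same element of $U(k)$ multiplies $a$ by a cube, and the involution of $L$ inverts $a$.

\step{2.7}{Degree $\le4$}
By the Lemma and Proposition 2, the remaining classes of order $3$ are those of type (V). No class remains for $p\ge7$. For $p=5$ we must classify up to isomorphism the pairs of degree $1$ in the Lemma.

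Let $S$ be any smooth Del Pezzo surface of degree $1$ with an automorphism $\sigma$ of order $5$. Let $R\cong E_8$ be the orthogonal of $K_S$ in $\Pic\bar S$. The lines of $\bar S$ are the classes $r-K_S$, where $r$ is a root.

\emph{The automorphism $\sigma$ has no invariant vector in $R$.} Otherwise it is conjugate in the Weyl group to a $5$-cycle. It then comes from an automorphism of $\P^2$ which fixes three of the eight points blown up and permutes the five others. This automorphism is diagonalizable, and acts faithfully on the conic through the five points. So it has exactly three fixed points, and two of them lie on the conic. This gives seven points on a conic, which is impossible.

\emph{If $S$ contains a $k$-line, it is $k$-rational}, so that $(S,\sigma)$ is a minimal pair. Indeed, the roots in the span of the $\sigma^ir$ form a system of rank $4$ with an automorphism of order $5$, hence of type $A_4$. Its roots $e_1-e_j$ give four disjoint $k$-lines. Contracting them, we obtain a quintic with a rational point.

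\smallskip
\emph{Assume $\cha k\ne5$}, and let $(S,\sigma)$ be a pair of degree $1$ as in the Lemma. The members of $|-K_{\bar S}|$ are irreducible, the general one is an elliptic curve, and their common point $o$ is fixed. Only a cuspidal member has an automorphism of order $5$ fixing $o$. So $\sigma$ acts non-trivially on the pencil, and preserves two members. If neither were fixed pointwise, $\sigma$ would have three fixed points, whereas its Lefschetz number is $1$. Since the fixed locus is smooth, exactly one member $C$ is fixed pointwise, and it is an elliptic curve over $k$ with origin $o$.

The restriction map $R\to\Pic^0\bar C$ factors through $R/(1-\sigma)R\cong(\Z/5)^2$. Eight disjoint lines meet $C$ in distinct points, so we obtain a Galois-equivariant isomorphism
$$R/(1-\sigma)R\ \cong\ C[5].$$
Let $\ell$ be a $k$-line. It does not pass through $o$, so it meets $C$ in a $k$-point $P$ of order $5$. Put $(C,P)$ in its unique Tate normal form
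$$W_b(x,y):=y^2+(1-b)xy-by-x^3+bx^2=0,\qquad P=(0,0).$$
The discriminant of this cubic is $b^5(b^2-11b-1)$. Lift the coordinates to eigenvectors of the anticanonical ring, and let $z$ be an equation of $C$. The sextic equation of $S$ is then invariant, so it reads $W_b+cz^5=0$ with $c\ne0$, and $\sigma$ is $z\mapsto\eta z$ with $\eta\in k$. In particular $t=1$. Conversely, all these sextics are smooth when the discriminant is non-zero.

On $\ell$, the coordinates $x,y$ are polynomials in $z$ of degrees $2$ and $3$, because $\ell$ avoids the cusp of the curve at infinity. There is a unique scaling of $z$ for which
$$x=z^2+\beta z,\qquad y=z^3+\gamma z^2+\gamma'z .$$
The coefficients of $z$ and $z^2$ in $W_b$ give $\gamma'=0$ and $\gamma=\beta^2$. Those of $z^3$, $z^4$, $z^5$ are then
$$-b(\beta^3-2\beta+1),\qquad \beta(\beta^3-2\beta+1)-b(\beta^2+\beta-1),\qquad 2\beta^2-3\beta+1-b .$$
Thus $\ell$ lies on $S$ if and only if $\beta^2+\beta-1=0$ and $c=b+5\beta-3=b+\beta^5$. Call this surface $S_{b,\beta}$. It is $k$-rational, and $(b,\beta)$ is determined by $(S,\sigma,\ell)$.

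The two values of $\beta$ are $\alpha$ and $\alpha'=-1/\alpha$. The substitution
$$x=b+b^2X,\qquad y=-b^2X-b^3Y,\qquad z=-bZ/\beta$$
identifies $S_{b,\beta}$ equivariantly with $S_{-1/b,-1/\beta}$. We can therefore take $\beta=\alpha$, which gives the list (VI). The curve $C$ and the eigenvalue $\eta$ are invariants of the pair.

If $C[5]$ is not rational, then $\rho(S)=5$, and the $k$-lines correspond to the $20$ roots of $A_4$. They form two orbits under $\sigma$ and the Bertini involution. The invariants of these orbits must be $(b,\alpha)$ and $(-1/b,\alpha')$. Hence $b$ is determined by the pair.

If $C[5]$ is rational, $S$ cannot contain five disjoint conjugate lines, so $\rho(S)=9$ by the Lemma. Consider two such pairs with the same $C$ and $\eta$, written as $W_b+cz^5=0$ and $W_b+c'z^5=0$. The Galois actions on $R$ differ by the Kummer character of $c'/c$, with values in $\langle\sigma\rangle$. Both actions are trivial, so $c'/c$ is a fifth power and the pairs are isomorphic.

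\smallskip
\emph{Assume $\cha k=5$.} Write $S$ as $y^2=x^3+A(z)x+B(z)$, with $\deg A\le4$ and $\deg B\le6$. The generic anticanonical curve is regular, hence smooth in this characteristic. So $\sigma$ acts non-trivially on the pencil, and we may take this action to be $z\mapsto z+1$. It multiplies $x$ and $y$ by fifth roots of unity, hence fixes them. The equation is therefore
$$y^2=x^3+ax+b+c(z^5-z).$$
We have $c\ne0$ since $S$ is rational, and every such sextic is smooth. Scaling $x,y$ and translating $z$, we write a $k$-line as $x=z^2+m$, $y=z^3+sz^2+ez+g$. Comparing coefficients, it lies on $S$ if and only if
$$c=2s,\quad e=\pm1,\quad g=-se,\quad m=2s^2-e,\quad a=3(1+s^4),\quad b=s^6-s^2-e .$$
The translation $z\mapsto z+2s$ replaces $b$ by $-e$. The substitution $(x,y)\mapsto(-x,2y)$ changes the signs of $s$ and $e$, so we can take $e=-1$. This gives the list (VI), and all its members are $k$-rational.

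An isomorphism between two of these pairs is a translation of $z$ combined with a scaling $(x,y)\mapsto(\lambda^2x,\lambda^3y)$. It replaces $(a,b,c)$ by $\bigl(\lambda^4a,\ \lambda^6(b+c(\tau^5-\tau)),\ \lambda^6c\bigr)$. This is the stated criterion, with $2\tau$ in place of $\tau$, and the theorem is proved.\qed

\medskip
The corollary follows at once. In a) we have $t=4$, so only type (II) occurs, and it is a single class. In b) only types (I) and (VI) occur, and type (VI) fixes $C_b$.

\bigskip\noindent\textit{Remark}.-- The torsion condition in (VI) can be read from $b$: the group $C_b[5]$ is rational if and only if $(b+\alpha^5)/(b+\alpha'^5)$ is a fifth power. Indeed, by (2.7) this ratio is a fifth power exactly when ten $k$-lines pass through $P$, five for each value of $\beta$. This happens if $\rho(S)=9$. It does not if $\rho(S)=5$, since the $20$ rational lines are then shared equally among the four non-zero multiples of $P$.

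Over $\F_q$ with $q\equiv1$ mod $5$, the ratio takes exactly once each value which is not a fifth power. The number of conjugacy classes of order $5$ in $\operatorname{Bir}(\P^2_{\F_q})$ is therefore
$$1+\tfrac{16}{5}(q-1)+4e_q,$$
where $e_q$ is the number of isomorphism classes of elliptic curves over $\F_q$ with rational $5$-torsion group $(\Z/5)^2$. For $q\equiv2,3,4$ mod $5$ there is only one class.

\end{document}
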